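\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\Delta_n}
\newcommand{\dd}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\hs}{\hat\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\oo}{\mathsf o}
\newcommand{\bp}{\mathbf p}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\lec}{\lesssim}
\newcommand{\pe}{\prec_\eta}
\newcommand{\limst}{\stackrel{\mathrm{st}}{\Longrightarrow}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\supp}{supp}
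\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{High-frequency analysis of parabolic stochastic PDEs\\ with H\"older continuous noise coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study variation functionals of the stochastic heat equation with multiplicative noise when the noise coefficient is only $\ga$-H\"older continuous and the evaluation function is only measurable. For a Riesz covariance of order $\al\in(0,1)$, we show that Chong's central limit theorem, which required four derivatives of both functions, holds for $\ga>1/(2-\al)$ and can fail for $\ga=1/(2-\al)$. For space-time white noise and for $\al\in[1,2)$, we obtain a central limit theorem at the usual rate for every $\ga>0$, after a local correction of the centering, provided that the coefficient does not vanish along the observed path. Realized variance under white noise needs no correction.
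\end{abstract}

\section{Introduction}

This article deals with the stochastic heat equation
\begin{equation}\label{SHE}
\partial_tu(t,x)=\tfrac12\Delta u(t,x)+\si(u(t,x))\dot W(t,x),\qquad u(0,\cdot)=u_0,
\end{equation}
on $(0,\infty)\times\R^d$. The Gaussian noise $\dot W$ is white in time and has spatial spectral measure $|\xi|^{\al-d}\,\dd\xi$, where either $0<\al<2\wedge d$ (Riesz noise) or $\al=d=1$ (space-time white noise). For fixed $x$, the solution is as rough in time as a fractional Brownian motion with Hurst index
\[H:=\tfrac12-\tfrac\al4.\]
If $\D\to0$ and $\tau_n$ is a suitable multiple of $\D^H$, its \emph{normalized power variations} obey the law of large numbers
\[V^n_p(u,t):=\D\sum_{i=1}^{[t/\D]}\Big|\frac{u(i\D,x)-u((i-1)\D,x)}{\tau_n}\Big|^p\longrightarrow V_p(u,t):=m_p\int_0^t|\si(u(s,x))|^p\,\dd s,\]
where $m_p=\E|N(0,1)|^p$; see \cite{Chong20,PT}. Statistical inference on $\si$ calls for the associated \emph{central limit theorem (CLT)}, that is, stable convergence of $\D^{-1/2}(V^n_p-V_p)$ to a mixed Gaussian process.

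For additive noise, such CLTs can be found in \cite{BT,Chong20,CH,CNT}. The multiplicative case is harder because $\si(u)$ is less than $\frac12$-H\"older continuous in time. The closest earlier result is Theorem~2.2 of Chong \cite{Chong19}. It gives the CLT for $\al<1$ if $\si$ is Lipschitz and four times differentiable and if the evaluation function, which is $|z|^p$ above, is even and of class $C^4$. Chong also announced that a bias appears at $\al=1$, with an exception for $p=2$, and conjectured that the CLT fails for $\al>1$ \cite{Chong19,Chong21}. For coefficients that are merely Lipschitz, the results on temporal variations that we know of are laws of large numbers with slower rates \cite{LHY,OT}.

We determine how much regularity is really needed. Our findings are as follows.
\begin{itemize}
\item For $\al<1$, the CLT holds whenever $\si$ is H\"older continuous of order $\ga>1/(2-\al)$. The evaluation function can be any even Borel function of polynomial growth, subject to a condition at the origin if $\si(u(\cdot,x))$ has zeros. This contains the theorem of \cite{Chong19}.
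\item The exponent is sharp: at $\ga=1/(2-\al)$, the CLT can fail for $p=2$.
\item If $\si(u(\cdot,x))$ has no zeros, there are deterministic functions $g_n\to0$ such that the CLT holds with the centering $V_p(u,t)+\int_0^tg_n(u(s,x))\,\dd s$. This is true for every $\al$ if $\si$ is Lipschitz, and for every $\ga>0$ if $\al\ge1$. For white noise and $p=2$, one can take $g_n=0$.
\end{itemize}

The threshold has a simple meaning. Over one sampling interval, $\si(u)$ moves by $\D^{H\ga}$. If everything that is linear in this fluctuation cancels, an error $\D^{2H\ga}$ remains, and $2H\ga>\frac12$ exactly if $\ga>1/(2-\al)$. Cancellations of this kind were discovered in \cite{Chong19} through Taylor expansions, which are not available here. Instead, we compare conditional laws of $u$ with those of the additive equation, along finitely many time scales. All derivatives then fall on Gaussian densities.

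Several ingredients come from elsewhere. The comparison is a version of the parametrix method; iterated expansions in Gaussian averages were recently used by Han \cite{Han} to prove weak uniqueness for H\"older coefficients. We control its error with a log-determinant argument known from stochastic regression \cite{LW}. Measurable evaluation functions are handled by the freezing method of \cite{DR,FP,SS}. The $g_n$ are constructed scale by scale, as counterterms are in renormalization group arguments. Finally, we pass from conditional expectations to sums by mixingale estimates \cite{McL}, which are close to the martingale size estimates of \cite{Chong19} and to stochastic sewing \cite{Le}.

Section~\ref{s:main} contains the precise statements. Section~\ref{s:over} reduces them to a series of lemmas, which are proved in Section~\ref{s:det}. Auxiliary estimates are collected in the appendix. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\lec$ for an inequality up to a constant. The norm of $C^\ga$ includes the supremum norm, and $C^0$ carries the supremum norm. Throughout, $n$ is large.

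\section{Set-up and main results}\label{s:main}

Let $(\Omega,\F,(\F_t),\mathbb P)$ satisfy the usual conditions. The noise $W$ is adapted, its increments after time $t$ are independent of $\F_t$, and its covariance measure is $\La(\dd y,\dd y')\,\dd s$. Here $\La$ is $c_\al|y-y'|^{-\al}\,\dd y\,\dd y'$ or $\delta_y(\dd y')\,\dd y$, so that
\[\|g\|_\La^2:=\iint g(y)g(y')\,\La(\dd y,\dd y')=\int|\hat g(\xi)|^2|\xi|^{\al-d}\,\dd\xi .\]
Let $G_r(y):=(2\pi r)^{-d/2}e^{-|y|^2/(2r)}$ for $r>0$ and $G_r:=0$ for $r\le0$. A \emph{solution} to \eqref{SHE} is a predictable field such that $\sup_{t\le T,\,x}\|u(t,x)\|_p<\infty$ for all $p,T<\infty$ and
\[u(t,x)=G_t*u_0(x)+\int_0^t\!\!\int G_{t-s}(x-y)\si(u(s,y))\,W(\dd s,\dd y).\]
If $u_0$ is bounded and continuous, a solution exists for Lipschitz $\si$ \cite{Dalang}. For Riesz noise and bounded continuous $\si$, it exists on a suitable stochastic basis \cite[Theorem~1.2]{MPS}. Our results apply to every solution, and we work with its continuous version.

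Fix $L,M\ge1$, points $x_1,\dots,x_M\in\R^d$ (not necessarily distinct) and functions $f_1,\dots,f_M\colon\R^L\to\R$. Put $\tau_n^2:=\int_0^\infty\|G_r-G_{r-\D}\|_\La^2\,\dd r=C_\al\D^{2H}$ and $\Delta^n_iu(x):=u(i\D,x)-u((i-1)\D,x)$. We consider
\[V^n_f(u,t)_m:=\D\sum_{i=L}^{[t/\D]}f_m\Big(\frac{\Delta^n_{i-L+1}u(x_m)}{\tau_n},\dots,\frac{\Delta^n_iu(x_m)}{\tau_n}\Big),\qquad m=1,\dots,M.\]
These are the functionals in \cite[Theorem~2.2]{Chong19}, where each coordinate also involves only one site.

Let $(Z_l)_{l\in\mathbb Z}$ be a centered Gaussian sequence with covariance function $\frac12(|r+1|^{2H}-2|r|^{2H}+|r-1|^{2H})$. With $Z^{(r)}:=(Z_{r+1},\dots,Z_{r+L})$, set
\begin{gather*}
\mu_{f_m}(w):=\E f_m(\sqrt wZ^{(0)}),\qquad V_f(u,t)_m:=\int_0^t\mu_{f_m}(\si^2(u(s,x_m)))\,\dd s,\\
c_{mm'}(w):=\one_{x_m=x_{m'}}\sum_{r\in\mathbb Z}\cov\big(f_m(\sqrt wZ^{(0)}),f_{m'}(\sqrt wZ^{(r)})\big).
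\end{gather*}
The maximal correlation of two jointly Gaussian vectors is attained by linear functions \cite[Chapter~10]{Janson}. Hence the $r$th summand is bounded by a constant times
\begin{equation}\label{geb}
(1+|r|)^{2H-2}\|f_m(\sqrt wZ^{(0)})\|_2\|f_{m'}(\sqrt wZ^{(0)})\|_2 .
\end{equation}
Let $\cZ$ be a continuous process on a product extension of the basis that, given $\F$, is centered Gaussian with independent increments and covariance $\int_0^tc_{mm'}(\si^2(u(s,x_m)))\,\dd s$. We write $\limst$ for stable convergence in law in the local uniform topology. The standing hypotheses are:
\begin{enumerate}
\item[H1.] The function $f=(f_1,\dots,f_M)$ is Borel measurable and of polynomial growth.
\item[H2.] For some $\ga\in(0,1]$, we have $|\si(z)-\si(z')|\lec|z-z'|^\ga$ whenever $|z-z'|\le1$.
\item[H3.] The function $u_0$ is bounded and H\"older continuous of order $1-\frac\al2$.
\end{enumerate}
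We also use the following two conditions.
\begin{enumerate}
\item[(N)] Almost surely, $\si(u(t,x_m))\ne0$ for all $t\ge0$ and all $m$.
\item[(V)] $|f(z)-f(0)|\lec|z|^{3-\ga}$ for $|z|\le1$.
\end{enumerate}

\begin{Theorem}[Central limit theorem]\label{T1}
Let $\al<1$ and assume H1--H3 with $\ga>\frac1{2-\al}$. If $f$ is even and at least one of (N) and (V) holds, then
\begin{equation}\label{CLT}
\D^{-1/2}\big(V^n_f(u,t)-V_f(u,t)\big)\limst\cZ.
\end{equation}
\end{Theorem}

\begin{Theorem}[Sharpness]\label{T2}
Let $\al<1$ and $\ga=\frac1{2-\al}$. There is $\si\in C^\ga$ with $1\le\si\le3$ such that \eqref{CLT} fails for $f(z)=z^2$, $\D=1/n$ and every solution with $u_0=0$.
\end{Theorem}

\begin{Theorem}[Corrected centering]\label{T3}
Let $W$ be white noise or Riesz noise of any order $\al<2\wedge d$. Assume H1--H3, (N) and one of the following:
\[\text{\upshape(i)}\ \ \ga>\frac{2(1-\al)}{2-\al};\qquad\qquad\text{\upshape(ii)}\ \ \al<1,\ \ \ga>\frac{1-\al}{2-\al},\ \text{ and $f$ is even}.\]
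Then there are continuous functions $g_{n,m}\colon\R\to\R$ with $\sup|g_{n,m}|\lec\D^{H\ga/2}$ such that
\[\D^{-1/2}\Big(V^n_f(u,t)_m-V_f(u,t)_m-\int_0^tg_{n,m}(u(s,x_m))\,\dd s\Big)_{m\le M}\limst\cZ.\]
They are deterministic and depend only on $d,\al,\ga,\si,f$ and $\D$. Condition (i) is automatic if $\al\ge1$ or $\ga=1$.
\end{Theorem}

\begin{Theorem}[Realized variance]\label{T4}
Let $W$ be space-time white noise and let each $f_m$ be a quadratic form. Then \eqref{CLT} holds under H2, H3 and (N), for every $\ga>0$.
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item If $\ga=1$, every even $C^2$-function satisfies (V). So Theorem~\ref{T1} contains \cite[Theorem~2.2]{Chong19}. Under (N), it covers all powers $p>0$ and also discontinuous statistics, such as the number of sign changes of the increments.
\item The proofs apply unchanged if the integrals in the centerings are replaced by Riemann sums along the sampling grid (with other $g_{n,m}$ in Theorem~\ref{T3}). For $\si(z)=\si_0z$ with $\si_0>0$ and $u_0>0$, condition (N) holds by strict positivity of the solution \cite{ChenHuang,Mueller}. Thus the estimator $V^n_p(u,T)/(m_p\D\sum_{i\le T/\D}|u(i\D,x)|^p)$ of $\si_0^p$, discussed in \cite[Section~1]{Chong19}, is asymptotically mixed normal for all $p>0$ if $\al<1$, and for $p=2$ under white noise.
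\item The $g_{n,m}$ come from a finite recursion of Gaussian integrals, and we have no closed formula for them. We do not know whether the lower bounds on $\ga$ in Theorem~\ref{T3} are sharp, or whether (V) can replace (N) there.
\end{enumerate}
\end{Remark}

\section{Overview of the proofs}\label{s:over}

\subsection{Reduction to a bound on conditional expectations}

Except in Proposition~\ref{P:CLT}, we treat one coordinate at a time. So let $M=1$, $x_1=0$ and, after subtracting a constant, $f(0)=0$. Fix $T$. All estimates will be uniform in $t\in[L\D,T]$, and time is counted backwards from $t$:
\[\E_\de:=\E[\,\cdot\mid\F_{t-\de}],\qquad\si_\de:=\si(u(t-\de,0)).\]
Put $t_l:=t-(L-l)\D$, $X_l:=(u(t_l,0)-u(t_{l-1},0))/\tau_n$ and $X:=(X_1,\dots,X_L)$. Given a probability measure $\varpi$ on $[0,\D]$, define
\[\langle g\rangle:=\int g(u(t-s,0))\,\varpi(\dd s),\qquad\Xi:=f(X)-\langle\mu_f\circ\si^2\rangle .\]
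The uniform measure leads to the stated centerings, and the Dirac measure at $0$ leads to Riemann sums.

To localize, let $\chi\colon\R\to[0,1]$ be Lipschitz with compact support. We require $0\notin\supp\chi$, except when proving Theorem~\ref{T1} under (V). For $\vt\in(0,\frac12)$, set $\de_\vt:=t\wedge\D^\vt$ and $\chi_t:=\chi(\si_{\de_\vt})$.

\begin{Proposition}\label{P:key}
Under the assumptions of Theorem~\ref{T1}, \ref{T3} or \ref{T4}, there are $\ka\in(\frac12,1)$ and $\vt$ such that
\begin{equation}\label{key}
\big\|\E_\de[\chi_t(\Xi-\langle g_n\rangle)]\big\|_2\lec(\D/\de)^\ka,\qquad\D\le\de\le t.
\end{equation}
Here $g_n=0$ for Theorems~\ref{T1} and \ref{T4}, and otherwise $g_n$ has the properties listed in Theorem~\ref{T3}. For Theorems~\ref{T1} and \ref{T3}, the constants depend on $f$ only through the bounds in H1 and (V).
\end{Proposition}

\begin{Proposition}\label{P:CLT}
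Proposition~\ref{P:key} implies Theorems~\ref{T1}, \ref{T3} and \ref{T4}.
\end{Proposition}

Short lags require neither evenness nor a condition on $\ga$.

\begin{Lemma}\label{L:short}
Let $c_0:=H\ga/4$. For $\D\le\de\le t\wedge\D^{1-c_0}$, we have $\|\chi_t\E_\de\Xi\|_2\lec(\D/\de)^{1-H}$. The constant depends on $f$ only through the bounds in H1 and (V).
\end{Lemma}

For longer lags, we can therefore afford to lose small powers of $\D$.

\subsection{Comparison with the additive equation}

Put $\ell:=\log(1/\D)$. A \emph{window} is a triple $(\de_*,A,\Omega_*)$ with $L\D\le\de_*\le t\wedge\D^\vt$, $0<A\le1$ and $\Omega_*\in\F_{t-\de_*}$ such that, for a fixed $\eta_0>0$,
\begin{enumerate}
\item[(W1)] $\de_*^{H\ga}\le\D^{\eta_0}A$, and $|\si_{\de_*}|\le A\ell$ on $\Omega_*$;
\item[(W2)] $|\si_{\de_*}|\ge A/\ell$ on $\Omega_*$;
\item[(W3)] $(\de_*/t)^{1-H}\le A$.
\end{enumerate}
Note that $A\ge\D^{1/2}$. If $0\notin\supp\chi$, then $(\de_\vt,1,\{\chi_t\ne0\})$ is a window, which we call the \emph{standard window}. Values $A<1$ are needed only to deal with zeros of $\si$.

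Given a window, we write $U\prec B$ if $\|\one_{\Omega_*}U\|_p\le C_{p,\nu}\D^{-\nu}B$ for all $p<\infty$ and $\nu>0$, uniformly in all parameters. For deterministic $U$, the indicator is omitted. We write $U\simeq U'$ if $U-U'\prec\D^2$. An event is \emph{negligible} if its probability is $O(\D^N)$ for every $N$. Let $I:=[A/(2\ell),2A\ell]$, let $\hs(z)$ be the point of $I$ closest to $|\si(z)|$, and put $a_\de:=\hs(u(t-\de,0))$. Then $\|\hs\|_{C^\ga}\prec1$.

A \emph{point} is a triple $\p=(s,y,r)$ with $0\le s\le r$ and $y\in\R^d$. We associate with it
\[u_\p:=\E_r[u(t-s,y)],\qquad K_\p(\rho,\cdot):=G_{\rho-s}(y-\cdot)\one_{\rho>r},\]
so that $K_\p(\rho,\cdot)$ is the kernel of $u_\p$ at time $t-\rho$. Put $\p\vee\de:=(s,y,r\vee\de)$, $\bar\p:=(s,-y,r)$, $\oo_s:=(s,0,s)$ and $\oo:=\oo_0$. The point has \emph{scale} $\eps$ if $r\le\eps$ and $|y|\lec\ell\sqrt\eps$. A \emph{configuration} $\bp$ is a list of $k$ points, where $k$ is bounded in $n$. The notation extends to configurations coordinatewise.

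Let $Y$ solve \eqref{SHE} with $\si\equiv1$, starting from $0$ at time $t-\de_*$. Define $Y_\p$ like $u_\p$, and let $Y^\de_\p:=Y_\p-\E_\de Y_\p$. For $\de\le\de_*$, this Gaussian field has covariance $\int_0^\de\langle K_\p(\rho),K_{\p'}(\rho)\rangle_\La\,\dd\rho$, and we use this formula to define its law for all $\de$. For a function $F$ on $I\times\R^k$, set
\[Q_\de F(a,z):=\E F(a,z+aY^\de_\bp).\]
We call $F$ \emph{tame} if there is $N$ with $\sup_a\|(a\partial_a)^jF(a,\cdot)\|_{C^\ga}\le C_j\D^{-N}$ for all $j\ge0$. The letter $\zeta$ always denotes a standard Gaussian vector. If $\phi$ is bounded and $h$ is a polynomial, then differentiating the Gaussian density gives
\begin{equation}\label{dil}
|(a\partial_a)^j\E[\phi(a\zeta)h(\zeta)]|\lec\sup|\phi|.
\end{equation}
Hence $Q_\de$ and the operation $F\mapsto\Phi_\omega$ below preserve tameness.

The next lemma is the main tool. Its error term involves only the supremum of $F$, however close the points are to each other.

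\begin{Lemma}\label{L:duh}
Let $\bp$ have scale $\de\le\de_*$, let $a\in I$ be $\F_{t-\de}$-measurable, and let $\|F(a,\cdot)\|_{C^\ga}\le\D^{-N}$. Then
\begin{equation}\label{duh}
\E_\de F(a,u_\bp)\simeq Q_\de F(a,u_{\bp\vee\de})+\int\E_\de\Big[\Phi_\omega(a,u_{\bp\vee r})\Big(\frac{\hs(u_\q)\hs(u_{\q'})}{a^2}-1\Big)\Big]\,\pi(\dd\omega).
\end{equation}
Here $\omega=(r,y,y')$, the points $\q=(r,y,r)$ and $\q'=(r,y',r)$ have scale $\de$, the measure $\pi$ has mass $\prec1$, and
\[\Phi_\omega(a,z)=\E[F(a,z+a\Sigma_r^{1/2}\zeta)h_\omega(\zeta)]\]
for an even quadratic polynomial $h_\omega$ with bounded coefficients. The objects $\pi,\Sigma_r,h_\omega$ are deterministic and depend on $F$ only through $N$. The same formula holds with all points reflected, and $F$ may depend on a further $\F_{t-\de}$-measurable parameter.
\end{Lemma}

\begin{Lemma}\label{L:moll}
There is a centered Gaussian law on $\R^L$, with variances at most $\D^{10}$, such that for every Borel function $\phi$ with $|\phi|\le\D^{-1}$, its convolution $\tilde\phi$ with this law is tame and $\E_{L\D}\phi(X)\simeq\E_{L\D}\tilde\phi(X)$.
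\end{Lemma}

Neither lemma uses (W3). The convolution in Lemma~\ref{L:moll} changes the integral of $\phi$ by $O(\D^2)$ under any Gaussian law whose covariance is at least a constant times $a^2$, $a\in I$.

\subsection{Expansion along the scales}

Fix a small $\eta>0$ and let $\eps_j:=L\D^{1-j\eta}$ for the finitely many $j\ge0$ with $\eps_j\le\D^\vt$. Deterministic objects are constructed for all these $j$, while statements about random variables of scale $\eps_j$ refer to $\eps_j\le\de_*$. We write $U\pe B$ if $U\prec\D^{-C\eta}B$ with $C$ independent of $\eta$. All bounds $B$ below lie between fixed powers of $\D$.

A \emph{term} of scale $\eps$ consists of a configuration $\bp$ of that scale and a deterministic tame function $F$. Its value is
\[[F]:=\tfrac12\big(F(a_\eps,u_\bp)+F(a_\eps,u_{\bar\bp})\big).\]
An \emph{observable} of scale $\eps$ is a mixture $\int[F_\omega]\,\pi(\dd\omega)$ of uniformly tame terms of that scale, where $\pi$ is deterministic with mass $\prec1$. It has \emph{size} $B$ if $[F_\omega]\pe B$ uniformly in $\omega$. A term has \emph{envelope} $B$ if
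\begin{equation}\label{env}
\sup_{a,z}\frac{|F(a,z)|}{(1+|\bT z|)^2}\prec B\qquad\text{and}\qquad|\bT u_\bp|+|\bT u_{\bar\bp}|+A|\bT Y_\bp|\prec1
\end{equation}
for some deterministic matrix $\bT$ that annihilates constant vectors and is bounded by a power of $\D^{-1}$. This implies $[F]\prec B$.

A term is \emph{even} if all its points have $y=0$ and $F(a,\cdot)$ is an even function of the differences of its arguments. For $\q=(r,y,r)$, put
\[J_\q g:=\tfrac12\big(g(z_\q)+g(z_{\bar\q})\big)-g(z_\oo).\]
A \emph{linear term} is a product $\Phi\cdot J_\q\hs$ with $\Phi$ even. Finally, if $F$ is a term of scale $\eps_i$, we set $F_i:=F$, and for $j>i$ we let $F_j:=Q_{\eps_j}F$, regarded as a term of scale $\eps_j$ on $\bp\vee\eps_j$.

\begin{Lemma}\label{L:multi}
Suppose that $F_j$ has envelope $B_j$ for each $j\ge i$. Then there are observables $R_l$ of scale $\eps_l$ and size $B_{l-1}\eps_l^{H\ga}/A$ such that
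\[\E_{\eps_j}[F]\simeq[F_j]+\sum_{l=i+1}^j\E_{\eps_j}R_l,\qquad j>i.\]
If $F$ is even, then $R_l$ is a mixture of linear terms with $\sup|\Phi|\pe B_{l-1}/A$, plus an observable of size $B_{l-1}\eps_l^{2H\ga}/A^2$.
\end{Lemma}

\begin{Lemma}\label{L:env}
Let $F$ have scale $\eps=\eps_i$, and let $\rho=\eps_j$ with $j\ge i$.
\begin{enumerate}
\item[(a)] If $i=0$ and $[F]=\phi(X)-\mu_\phi(a_\eps^2)$ with $\phi$ tame and $|\phi|\le B$, then $F_j$ has envelope $B(\D/\rho)^{1-H}$.
\item[(b)] If $\frac12\le\ka\le2H$ and $F$ is a linear term with $|\Phi|\le B$, then $F_j$ has envelope $BA^{\ga-2\ka}\rho^{H\ga}(\eps/\rho)^\ka$.
\item[(c)] If $A=1$ and $F=J_\q g$ with $g$ tame and $\|g\|_{C^{\ga'}}\le B$, $\ga'\in\{0,\ga\}$, then $F_j$ has envelope $B\rho^{H\ga'}\eps/\rho$.
\end{enumerate}
\end{Lemma}

Part (b) expresses the cancellation of linear effects. Applying Lemma~\ref{L:multi} once or twice leads to the following expansions.

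\begin{Lemma}\label{L:exp}
Suppose that $A=1$ or that (V) holds. There are observables $R_j$ of scale $\eps_j$ and size $A^{1-2\ka}\eps_j^\theta(\D/\eps_j)^\ka$ such that
\[\E_{\eps_j}\Big[\Xi-\sum_{l\le j}R_l\Big]\pe A^{3-2\ka}(\D/\eps_j)^\ka\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $A=1$, $\theta=H\ga$ and $\frac12\le\ka\le1-H$;
\item[(ii)] $f$ is even, $\theta=2H\ga$ and $\frac12\le\ka\le2H\wedge(1-H)$.
\end{enumerate}
\end{Lemma}

\subsection{The counterterms}

If $\theta\le\frac12$, the $R_j$ are too large to be discarded. However, when seen from a distance, every observable resembles a function of $u(t,0)$.

\begin{Lemma}\label{L:ren}
Let $A=1$ and $\eta\le\vt H\ga$. Given observables $R_l$ of scale $\eps_l$ and size $B_l$, there is a tame function $g\colon\R\to\R$ with $\sup|g|\pe\max_lB_l$ and
\[\E_{\eps_j}\Big[\sum_{l\le j}R_l-\langle g\rangle\Big]\pe\max_lB_l\Big(1\wedge\frac{\eps_l}{\eps_j}\Big)^{1-2H}+\D^2.\]
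It is computed from the deterministic data of the $R_l$ and does not depend on $t$, on the window or on the solution.
\end{Lemma}

For a mere translation, no counterterm is needed.

\begin{Lemma}\label{L:trans}
Consider the standard window, and let $\ka\in(0,1)$ satisfy $\ka\le1-2H+2H\ga$. If $\q=(r,y,r)$ has scale $\eps$ and $\D\le\eps\le\de\le\de_\vt$, then $\E_\de[J_\q\hs^2]\prec(\eps/\de)^\ka$.
\end{Lemma}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Proposition~\ref{P:key}]
It suffices to find $\ka\in(\frac12,1)$ such that, for every $\vt$ and all small $\eta$, some $g_n$ with $\sup|g_n|\pe\D^{H\ga}$ satisfies
\begin{equation}\label{key2}
\|\chi_t\E_\de[\Xi-\langle g_n\rangle]\|_2\lec\D^{-C\eta}(\D/\de)^\ka,\qquad L\D\le\de\le\de_\vt .
\end{equation}
Indeed, Lemma~\ref{L:short} covers $\de\le\D^{1-c_0}$. For $\D^{1-c_0}\le\de\le\de_\vt$, the right-hand side of \eqref{key2} is at most $(\D/\de)^{\ka'}$ with $\ka':=\ka-C\eta/c_0$. For $\de>\de_\vt$, the tower property gives the bound $\D^{(1-\vt)\ka'}$. So \eqref{key} holds with exponent $(1-H)\wedge(1-\vt)\ka'$, which exceeds $\frac12$ for small $\vt$ and $\eta$. In proving \eqref{key2}, we may round any lag down to one of the $\eps_j$, at the cost of a factor $\D^{-\eta}$.

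\emph{Theorem~\ref{T1}.} Since $2H\ga>\frac12$, we can choose $\ka>\frac12$ with $\ka\le2H\ga\wedge(1-H)$ and $\ka\le H\ga(3-2\ka)$. For $\eps_l\le\de_*$, condition (W1) gives $\eps_l^{2H\ga}(\D/\eps_l)^\ka\le A^2(\D/\de_*)^\ka$. By Lemma~\ref{L:exp}(ii),
\begin{equation}\label{win}
\E_{\de_*}\Xi\pe A^{3-2\ka}(\D/\de_*)^\ka .
\end{equation}
Under (N), we apply this to the window $(\de,1,\{\chi_t\ne0,\ \ell^{-1}\le|\si_\de|\le\ell\})$, whose event differs negligibly from $\{\chi_t\ne0\}$. This proves \eqref{key2}.

Under (V), put $A_j:=2^{-j}$ and $\rho_j:=\de A_j^{1/(H\ga)}$ for $0\le j\le j_*$, where $j_*\lec\ell$ is the last index with $\rho_j\ge L\D$. Define
\[\Omega_j:=\{\chi_t\neq0,\ |\si_{\rho_i}|<A_i\text{ for }i<j,\ A_j\le|\si_{\rho_j}|\le\ell A_j\},\qquad\Omega_\infty:=\{|\si_{\rho_i}|<A_i\text{ for }i\le j_*\}.\]
These events are disjoint. By \eqref{A1} and $\rho_j^{H\ga}\le\D^{\vt H\ga}A_j$, they cover $\{\chi_t\ne0\}$ up to a negligible event. Each $(\rho_j,A_j,\Omega_j)$ is a window, where (W3) follows from $H\ga\le1-H$. By \eqref{win} and the tower property, $\Omega_j$ contributes at most
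\[\D^{-C\eta}A_j^{3-2\ka-\ka/(H\ga)}(\D/\de)^\ka\le\D^{-C\eta}(\D/\de)^\ka\]
to \eqref{key2}. The triple $(\rho_{j_*},A_{j_*},\Omega_\infty)$ satisfies (W1) and (W3). So on $\Omega_\infty$, (V) and \eqref{A4} give $\Xi\prec A_{j_*}^2\lec(\D/\de)^{2H\ga}$. Summing these bounds proves \eqref{key2}.

\emph{Theorem~\ref{T3}.} Use the standard window and the corresponding case of Lemma~\ref{L:exp}. The assumption on $\ga$ says exactly that $1-2H+\theta>\frac12$. So we may take $\frac12<\ka\le1-2H+\theta$. The sizes $B_l=\eps_l^\theta(\D/\eps_l)^\ka$ satisfy
\[B_l\lec\D^{H\ga},\qquad B_l(1\wedge\eps_l/\eps_j)^{1-2H}\le(\D/\eps_j)^\ka ,\]
where we used $\eps_l\le\eps_l/\eps_j$ for $l\le j$. Thus \eqref{key2} holds with the function $g_n$ from Lemma~\ref{L:ren}.

\emph{Theorem~\ref{T4}.} For later use, we allow any noise with $1-2H+2H\ga>\frac12$, and we take $\ka>\frac12$ as in Lemma~\ref{L:trans}. Write $f(z)=z^\top\mathbf Cz$ with $\mathbf C$ symmetric, let $K(r,y)\in\R^L$ be the kernel of $X$ at time $t-r$, and put
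\begin{equation}\label{D}
\begin{split}
\Pi(\dd r,\dd y,\dd y')&:=K(r,y)^\top\mathbf CK(r,y')\,\La(\dd y,\dd y')\,\dd r,\\
D&:=\frac12\int_{r\le t}\big(\si(u(t-r,y))-\si(u(t-r,y'))\big)^2\,\dd\Pi.
\end{split}
\end{equation}
The signed measure $\Pi$ has total mass $\mu_f(1)$. It is invariant under swapping $y$ and $y'$ and under reflecting both, and $|\Pi|(r>\rho)\lec(1\wedge\D/\rho)^{2-2H}$. By the It\^o isometry,
\[\E_\de f(X)=f(\E_\de X)+\E_\de\int_{r\le\de}\si(u(t-r,y))\si(u(t-r,y'))\,\dd\Pi .\]
The region $|y|>\ell\sqrt{r\vee\D}$ has $|\Pi|$-mass $O(\D^N)$ for all $N$. Using $vv'=\frac12(v^2+v'^2)-\frac12(v-v')^2$, \eqref{A2} and \eqref{hat}, we obtain, with $\q=(r,y,r)$,
\[\E_\de[\Xi+D]-\int_{r\le\de,\,|y|\le\ell\sqrt{r\vee\D}}\E_\de[J_\q\hs^2]\,\dd\Pi+\mu_f(1)\int\E_\de[J_{\oo_s}\hs^2]\,\varpi(\dd s)\prec(\D/\de)^{2-2H}.\]
Since $\int(r\vee\D)^\ka\,\dd|\Pi|\lec\D^\ka$, Lemma~\ref{L:trans} yields
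\begin{equation}\label{quad}
\E_\de[\Xi+D]\prec(\D/\de)^\ka,\qquad L\D\le\de\le\de_\vt .
\end{equation}
For white noise, $\Pi$ is carried by $\{y=y'\}$, so $D=0$ and \eqref{key2} follows.
\end{proof}

For Riesz noise, $D$ does not vanish. It is responsible for Theorem~\ref{T2}, which is proved at the end of the next section.

\section{Details of the proofs}\label{s:det}

We write $P_v$ for convolution with $N(0,v)$ on $\R$. By \eqref{A1}, (W1) and (W2), any points $\q=(r,y,r)$ and $\q'=(r',y',r')$ of scale $\de\le\de_*$ satisfy
\begin{equation}\label{hat}
\hs(u_\q)-a_\de\prec\de^{H\ga},\qquad\si(u_\q)\si(u_{\q'})=\hs(u_\q)\hs(u_{\q'})\ \text{ on $\Omega_*$, up to a negligible event.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:duh}]
Let $\lambda$ be a sufficiently high power of $\D$, depending on $N$. Let $K(r,y)\in\R^k$ be the vector of kernels of $\bp$, and set
\[\Sigma_r:=\lambda^2\mathrm{Id}+\int_0^r\!\!\iint K(\rho,y)K(\rho,y')^\top\La(\dd y,\dd y')\,\dd\rho,\qquad F^r(z):=\E F(a,z+a\Sigma_r^{1/2}\zeta),\]
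where the expectation is over $\zeta$ only. Then $F^0$ and $F^\de$ are uniformly within $\D^2$ of $F$ and $Q_\de F$, respectively. The process $u_{\bp\vee r}$ is a continuous martingale in the time $t-r$, and $\partial_rF^r=\frac{a^2}2\operatorname{tr}(\dot\Sigma_r\nabla^2F^r)$. By It\^o's formula, $\E_\de F^0(u_\bp)-F^\de(u_{\bp\vee\de})$ equals
\[\frac12\E_\de\int_0^\de\!\!\iint K(r,y)^\top\nabla^2F^r(u_{\bp\vee r})K(r,y')\big(\si(u_\q)\si(u_{\q'})-a^2\big)\,\La(\dd y,\dd y')\,\dd r.\]
Moreover,
\[\nabla^2F^r(z)=a^{-2}\Sigma_r^{-1/2}\E[F(a,z+a\Sigma_r^{1/2}\zeta)(\zeta\zeta^\top-\mathrm{Id})]\Sigma_r^{-1/2}.\]
Let $e$ and $e'$ be unit vectors in the directions of $\Sigma_r^{-1/2}K(r,y)$ and $\Sigma_r^{-1/2}K(r,y')$. We arrive at \eqref{duh}, with $\si$ instead of $\hs$, by choosing
\[h_\omega(\zeta):=\tfrac12\big((e\cdot\zeta)(e'\cdot\zeta)-e\cdot e'\big),\qquad\pi(\dd\omega):=|\Sigma_r^{-1/2}K(r,y)|\,|\Sigma_r^{-1/2}K(r,y')|\,\La(\dd y,\dd y')\,\dd r.\]

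To bound the mass of $\pi$, let $k_1(r),\dots,k_k(r)$ be the coordinates of $\Sigma_r^{-1/2}K(r,\cdot)$. Then
\[\int_0^\de\sum_l\|k_l(r)\|_\La^2\,\dd r=\int_0^\de\operatorname{tr}(\Sigma_r^{-1}\dot\Sigma_r)\,\dd r=\log\frac{\det\Sigma_\de}{\det\Sigma_0}\lec\ell .\]
Each $k_l(r)$ is a combination of $k$ heat kernels with coefficients at most $1/\lambda$. By Lemma~\ref{L:sparse} and H\"older's inequality, the mass of $\pi$ is bounded by a constant times
\[\sum_l\int_0^\de\big\||k_l(r)|\big\|_\La^2\,\dd r\lec\ell^{1-\nu}\Big(\lambda^{-2}\sum_{\p\in\bp}\int_0^\de\|K_\p(r)\|_\La^2\,\dd r\Big)^\nu\lec\ell\lambda^{-2\nu}\]
for every $\nu>0$. Hence it is $\prec1$.

Since $G_\rho(y)\lec e^{-\ell^2/4}G_{2\rho}(y)$ for $|y|\ge\ell\sqrt\rho$, we may restrict $\pi$ to $|y|,|y'|\lec\ell\sqrt\de$. Then \eqref{hat} allows us to replace $\si$ by $\hs$. The last assertions hold because $\La$ is invariant under reflection and the whole argument is conditional on $\F_{t-\de}$.
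\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:moll}]
We mollify the coordinates $l=L,\dots,1$ in turn. Suppose that $\phi$ is already tame in $z_{>l}$, uniformly in $z_{\le l}$. Put $\de:=t-t_l$.

\emph{Step 1: removing the later increments.} We claim that there are a power $\rho\le\D$ of $\D$ and an $\F_{t_l-\rho}$-measurable random Borel function $\psi$ with $|\psi|\le\D^{-1}$ such that
\begin{equation}\label{later}
\E_\de\phi(U,X_{>l})\simeq\psi(U),\quad\text{uniformly over $\F_{t_l}$-measurable $U\in\R^l$.}
\end{equation}
This is trivial for $l=L$. Otherwise, apply Lemma~\ref{L:duh} with $a=a_{L\D}$ and parameter $U$. The last factor in \eqref{duh} is $\prec\D^{\eta_0}$, so it can be truncated at $\pm\D^{\eta_0/2}$. The new integrand again satisfies the assumption of Lemma~\ref{L:duh}, and its supremum has gained a factor $C\D^{\eta_0/2}$. After $\lceil6/\eta_0\rceil$ iterations, the remainder is $\prec\D^2$. What is left is a mixture of functions of $(U,a,u_{\bp\vee\de})$ whose $C^\ga$-norms in the last argument are bounded by a power of $\D^{-1}$. As $u_{\bp\vee\de}-u_{\bp\vee(\de+\rho)}\prec\rho^H$, we can replace the former vector by the latter if $\rho$ is a high enough power of $\D$. Truncating the result at $\pm\D^{-1}$ gives $\psi$.

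\emph{Step 2: regularity of the conditional law.} Let $w:=1\wedge|\si|/\D$, and let $\mathfrak m$ be the law of $u(t_l,0)$ given $\F_{t_l-\rho}$, multiplied by the density $w$. With $\mathcal P_j:=P_{4^{-j-1}}-P_{4^{-j}}$ and $\mathfrak s:=\operatorname{sign}(\mathcal P_j\mathfrak m)$, we have
\[\|\mathcal P_j\mathfrak m\|_{\rm TV}=\E_{\de+\rho}\big[(w\,\mathcal P_j\mathfrak s)(u(t_l,0))\big].\]
The function $\mathcal P_j\mathfrak s$ is bounded by $2$, has Lipschitz constant $\lec2^j$, and satisfies $|P_v\mathcal P_j\mathfrak s|\lec2^{-j}v^{-1/2}$. For $r\le\rho$, the variable $u(t_l,0)$ is within $Cr^{H+H\ga}$ in $L^p$ of a variable that, given $\F_{t_l-r}$, is Gaussian with variance $c\si_{\de+r}^2r^{2H}$. Freezing $w$ at time $t_l-r$ as well, we get
\[\big\|\|\mathcal P_j\mathfrak m\|_{\rm TV}\big\|_p\lec\D^{-1}\big(r^{H\ga}+2^jr^{H+H\ga}+2^{-j}r^{-H}\big)\lec\D^{-1}\rho^{-H}2^{-j\ga/3}\]
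for $r^H:=\rho^H2^{-2j/(2+\ga)}$. So $P_{4^{-j}}\mathfrak m$ converges in total variation, necessarily to $\mathfrak m$. Summing over $j\ge J$ gives $\|\mathfrak m-P_{4^{-J}}\mathfrak m\|_{\rm TV}\prec\D^3$ if $4^{-J}$ is comparable to a high enough power of $\D$.

Now use \eqref{later} with $U=(X_{<l},X_l+h)$, $h\in\R$. Both $X_{<l}$ and $u(t_{l-1},0)$ are $\F_{t_l-\rho}$-measurable, and $w(u(t_l,0))=1$ on $\Omega_*$ up to a negligible event. Hence convolving $\phi$ with $N(0,4^{-J}\tau_n^{-2})$ in the $l$th coordinate changes $\E_{L\D}\phi(X)$ by an amount $\prec\D^2$. The new function is tame in $z_{\ge l}$, and none of the parameters depends on $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:short}]
We may assume $\de\ge2L\D$. Put $e:=(\D/\de)^{1-H}\ge\D^{c_0}$, $a:=|\si_\de|$ and $b:=\E_\de X$. Note that $\de^{H\ga}\le\D^{3c_0}$. If $0\notin\supp\chi$, then $a$ is bounded below by a constant on $\{\chi_t\ne0\}$, up to a negligible event. Otherwise, (V) gives $|f(z)|\lec|z|(1+|z|)^C$, so the event $\{a<\D^{c_0}\}$ contributes $O(e)$ by \eqref{A1} and \eqref{A2}.

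Up to a negligible event, the rest of $\{\chi_t\ne0\}$ splits into $O(\ell)$ events that satisfy (W1) and (W2) with $\de_*=\de$, $A\ge\D^{c_0}$ and $\eta_0=2c_0$. On each of them, cut $f$ off at $|z|=\D^{-\eta}$ and apply Lemmas~\ref{L:moll} and \ref{L:duh}, \eqref{dil} and \eqref{hat}. Up to an error $\pe\D^{2c_0}$, which is $O(e)$ for small $\eta$, we find that
\[\E_\de\Xi=\int f\,\dd(\nu_1-\nu_2),\qquad\nu_1:=N(b,a^2\cov Z^\de),\quad\nu_2:=N(0,a^2\cov Z^{(0)}),\]
with $Z^\de$ from Lemma~\ref{L:apr}. The Hellinger distance of these laws is $\lec(1\wedge|b|/a)+e$. By the Cauchy--Schwarz inequality, the integral is bounded by a constant times
\[\big((1\wedge|b|/a)+e\big)\big(\|f\|_{L^2(\nu_1)}+\|f\|_{L^2(\nu_2)}\big)\lec(|b|+e)(1+a+|b|)^C.\]
Here we used either the lower bound on $a$, or (V) together with $(a+|b|)(1\wedge|b|/a)\le2|b|$. The claim follows from \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:multi}]
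Fix $l>i$ and put $\eps:=\eps_{l-1}$ and $\de:=\eps_l$. Let $\bp$, $\bT$ and $B$ be the configuration, the matrix and the envelope of $F_{l-1}$. In the variable $\log a$, which ranges over an interval of length at least $1$, we use the Landau--Kolmogorov inequality
\[\|\phi^{(j)}\|_\infty\lec\|\phi\|_\infty+\|\phi\|_\infty^{1-j/J}\|\phi^{(J)}\|_\infty^{j/J}.\]
As $J$ is arbitrary and $F_{l-1}$ is tame, every $(a\partial_a)^jF_{l-1}$ satisfies \eqref{env}. Multiply $F_{l-1}$ by a Lipschitz function of $\D^\eta|\bT z|$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The result $\tilde F$ is tame, and $\sup|(a\partial_a)^j\tilde F|\pe B$ for all $j$.

By \eqref{env}, $[\tilde F]\simeq[F_{l-1}]$. We also have $\bT u_{\bp\vee\de}=\E_\de\bT u_\bp\prec1$ and $A\bT Y^\de_\bp\prec1$, and likewise for $\bar\bp$. Hence $[Q_\de\tilde F]\simeq[Q_\de F_{l-1}]=[F_l]$. Lemma~\ref{L:duh} with $a=a_\de$ now gives $\E_\de[F_{l-1}]\simeq[F_l]+\E_\de R_l$, where $R_l$ is the average of
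\begin{equation}\label{Rl}
\tilde F(a_\eps,u_\bp)-\tilde F(a_\de,u_\bp)+\int\Phi_\omega(a_\de,u_{\bp\vee r})\Big(\frac{\hs(u_\q)\hs(u_{\q'})}{a_\de^2}-1\Big)\,\pi(\dd\omega)
\end{equation}
and its reflection. Since $a_\eps=\hs(u_{\oo_\eps})$, this is an observable of scale $\de$. Its size follows from \eqref{hat}, and the tower property gives the first assertion.

If $F$ is even, then so are $F_{l-1}$, $\tilde F$, $\partial_a\tilde F$ and $\Phi_\omega$. Expand \eqref{Rl} to first order in the differences $\hs(u_\q)-a_\de$, $\hs(u_{\q'})-a_\de$ and $\hs(u_{\oo_\eps})-a_\de$. The coefficients are $\Phi_\omega/a$ and $\partial_a\tilde F$, and the second-order remainder has size $B\de^{2H\ga}/A^2$. Averaging over the reflection turns $\hs(u_\q)-a_\de$ into $[J_\q\hs]-[J_{\oo_\de}\hs]$. So the first-order part is a mixture of linear terms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:env}]
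For $j=i$, part (a) is trivial. So are (b) and (c), by \eqref{A1} and $\ga\le2\ka$, if we take $\bT z=\eps^{-H}(z_\q-z_\oo,z_{\bar\q}-z_\oo)$. Now let $j>i$.

(a) If $b(z)$ is the vector of normalized increments of $z$, then $F_j(a,z)=\E\phi(b(z)+aZ^\rho)-\E\phi(aZ^{(0)})$. The total variation distance of the two Gaussian laws is $\lec|b(z)|/a+(\D/\rho)^{1-H}$. Take $\bT z=A^{-1}(\rho/\D)^{1-H}b(z)$ and use \eqref{A4}.

(b) Write $\Phi=\Phi(a,w)$ with $w=(z_\p-z_\oo)_\p$, where $\p$ runs through the points of $\Phi$. Apply Lemma~\ref{L:geo} to these points with $\de=\rho$. Choose $\lambda$ so small that replacing $V$ by $\Sigma^{1/2}\zeta$ changes $F_j$ by less than the claimed envelope. Let $v_\q$ be the variance of $Y^\rho_\q$, so that $v_\oo=c\rho^{2H}$ and $|v_\q-v_\oo|\lec\eps\rho^{2H-1}\le\eps^{2H}$. Since $|\beta_\q|\prec\eps^H$ and $\eps/\rho\le\D^\eta$, we have $v_\q-|\beta_\q|^2\ge v_\oo/2$. Integrating out the part of $Y^\rho_\q$ that is independent of $\zeta$ turns the Gaussian average of $\Phi\,\hs(z_\q)$ into
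\begin{equation}\label{avg}
\E\big[\Phi(a,w+a\Sigma^{1/2}\zeta)\,(P_{a^2(v_\q-|\beta_\q|^2)}\hs)(z_\q+a\beta_\q\cdot\zeta)\big].
\end{equation}
Put $S:=A\rho^H$ and $g:=P_{a^2v_\oo}\hs$. From $|(P_v\hs)^{(m)}|\prec v^{(\ga-m)/2}$ for $m=1,2$, we see that the second factor in \eqref{avg} is $g(z_\q)+g'(z_\q)a\beta_\q\cdot\zeta$ plus an error that contributes $\prec BS^\ga(\eps/\rho)^{2H}$.

The vector $\E[\Phi(a,w+a\Sigma^{1/2}\zeta)\zeta]$ is a function of $\Sigma^{-1/2}w/a$ with Lipschitz constant $\lec B$, as one sees by shifting the Gaussian density. It vanishes at $w=0$ because $\Phi$ is even. So the term involving $g'$ contributes $\prec BS^\ga(\eps/\rho)^H|\Sigma^{-1/2}w|/A$. The same bounds hold for $\bar\q$ and $\oo$. Finally, comparing with the value of $g$ at the midpoint of $z_\q$ and $z_{\bar\q}$, and using $x\wedge x^2\le x^{2\ka}$, we get
\begin{equation}\label{second}
|J_\q g|\prec S^\ga\Big(\frac{|z_\q+z_{\bar\q}-2z_\oo|}S+\Big|\frac{z_\q-z_{\bar\q}}S\Big|^{2\ka}\Big).
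\end{equation}
Altogether, $|F_j(a,z)|\prec BS^\ga A^{-2\ka}(\eps/\rho)^\ka(1+|\bT z|)^2$ uniformly in $a$ and $z$, where
\[\bT z:=\Big(\frac{\Sigma^{-1/2}w}{A(\eps/\rho)^{1-H}},\ \frac{z_\q+z_{\bar\q}-2z_\oo}{A\eps\rho^{H-1}},\ \frac{z_\q-z_{\bar\q}}{\eps^{1/2}\rho^{H-1/2}}\Big).\]
The second condition in \eqref{env} follows from \eqref{A3}, \eqref{A4} and Lemma~\ref{L:geo}, in which $b=\bar b$ because the points of $\Phi$ have $y=0$.

(c) Here $F_j=\frac12(P_{a^2v_\q}g(z_\q)+P_{a^2v_\q}g(z_{\bar\q}))-P_{a^2v_\oo}g(z_\oo)$. Replacing $v_\q$ by $v_\oo$ costs $\prec B\rho^{H\ga'}\eps/\rho$. Then argue as in \eqref{second}, with $\ga'$ instead of $\ga$ and with $\ka=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:exp}]
By \eqref{A4}, we may cut $f$ off at $|z|=A\D^{-\eta}$. Lemma~\ref{L:moll} then gives a tame $\phi$, even if $f$ is, such that $|\phi|\le B:=\D^{-C\eta}A^{3-\ga}$ and
\[\E_{\eps_0}\Xi\simeq\E_{\eps_0}\big[\phi(X)-\mu_\phi(a_{\eps_0}^2)\big]+\E_{\eps_0}R_0,\qquad R_0:=\mu_\phi(a_{\eps_0}^2)-\langle\mu_\phi\circ\hs^2\rangle .\]
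By \eqref{dil} and Taylor's formula in $a$, the observable $R_0$ has the properties of the remainders in Lemma~\ref{L:multi}, with $B_{-1}:=B$. Apply Lemmas~\ref{L:multi} and \ref{L:env}(a) to the first expression. This leaves a main part $\prec B(\D/\eps_j)^{1-H}$ and proves (i).

In case (ii), the remainder of scale $\eps_l$ consists of an observable of size $A^{1-\ga}\eps_l^{2H\ga}(\D/\eps_l)^\ka$, which is small enough, and of linear terms with $\sup|\Phi|\pe A^{2-\ga}(\D/\eps_l)^\ka$. Apply Lemma~\ref{L:multi} to each linear term. By Lemma~\ref{L:env}(b), its envelope at scale $\eps_j\ge\eps_l$ is
\[\D^{-C\eta}A^{2-2\ka}\eps_j^{H\ga}(\D/\eps_j)^\ka .\]
Multiplying by $\eps_j^{H\ga}/A$ shows that the new remainders have the stated size. The main parts satisfy the stated bound because $\eps_j^{H\ga}\le A$ for $\eps_j\le\de_*$. It remains to collect the remainders by scale.
\end{proof}

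\begin{proof}[Proof of Lemma~\ref{L:ren}]
Let $\eps$ and $\de=\eps\D^{-\eta}$ be consecutive scales. We prove the following statement. If $F$ is a term of scale $\eps$ with $[F]\prec B_0$, and if $B:=\D^{-\eta^2}B_0$, then there are a tame $g$ with $\sup|g|\lec B$ and an observable $R$ of scale $\de$ such that
\begin{equation}\label{step}
\E_\de\big[[F]-\langle g\rangle\big]\simeq\E_\de R,\qquad\text{and all terms of $R$ are }\prec B(\eps/\de)^{1-2H}.
\end{equation}
The construction is explicit, hence measurable in a mixing parameter. To deduce the lemma, start from the terms of $R_l$, iterate up to the largest scale, and add up all the functions $g$. There are at most $1/\eta$ steps, so the factors $\D^{-\eta^2}$ accumulate to at most $\D^{-\eta}$. The functions produced from scales $\eps_j$ and above are simply estimated by their suprema.

\emph{Step 1: the Gaussian average.} Enlarge the configuration so that it contains $\oo$ and $\oo_\eps$ and is closed under reflection. Then $[F]$ is a tame function of $u_\bp$ alone, invariant under reflection. Truncate this function at $\pm B$, which has an effect only on a negligible part of $\Omega_*$. Write the result as $F(z_\oo,w)$ with $w=(z_\p-z_\oo)_\p$.

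We use the notation of Lemma~\ref{L:geo}, with $\lambda$ sufficiently small. Put $\beta:=\beta_\oo$, $m:=u_{\oo\vee\de}$, $a:=a_\de$, $v:=\operatorname{Var}Y^\de_\oo=c\de^{2H}$ and $v':=v-|\beta|^2\ge v/2$. Up to an error $O(B\D)$,
\[[Q_\de F]=\tfrac12\big(\Psi(e)+\Psi(\bar e)\big),\qquad\Psi(x):=\E F\big(m+a\beta\cdot\zeta+a\sqrt{v'}\zeta',\,a\Sigma^{1/2}(\zeta+x)\big).\]
Here $e:=\Sigma^{-1/2}b/a$, $\bar e:=\Sigma^{-1/2}\bar b/a$, and the expectation is over $\zeta$ and an independent standard normal $\zeta'$. Now $\Psi(x)$ is the mean of a function bounded by $B$ under the standard Gaussian law shifted by $(x,-\beta\cdot x/\sqrt{v'})$. Thus the first two derivatives of $\Psi$ are $\lec B$. By Lemma~\ref{L:geo},
\[|[Q_\de F]-\Psi(0)|\lec B\big(\D+|e+\bar e|+|e|^2+|\bar e|^2\big)\prec B(\eps/\de)^{1-2H}.\]

\emph{Step 2: deconvolution.} We have $\Psi(0)=P_{a^2v'}\psi_a(m)$ with $\psi_a(z):=\E F(z+a\beta\cdot\zeta,a\Sigma^{1/2}\zeta)$. Fix an integer $N\ge1/(2H)$ and define, for $a\in I$,
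\[g(a,\cdot):=\sum_{j=1}^N(-1)^{j-1}\binom NjP_{(j-1)a^2|\beta|^2}\psi_a,\qquad g(z):=g(\hs(z),z).\]
Both functions are tame, and $|g(a,z)|+|a\partial_ag(a,z)|\lec B$ by \eqref{dil}. Moreover,
\[|P_{a^2v'}\psi_a-P_{a^2v}g(a,\cdot)|=|(\mathrm{Id}-P_{a^2|\beta|^2})^NP_{a^2v'}\psi_a|\lec B(|\beta|^2/v')^N\prec B\eps/\de .\]
For $s\le\D$, we have $u_{\oo_s\vee\de}-m\prec\D\de^{H-1}$ by \eqref{A3}, and $|\operatorname{Var}Y^\de_{\oo_s}-v|\lec\D\de^{2H-1}$. So the Gaussian average of $g(a,z_{\oo_s})$ differs from $P_{a^2v}g(a,\cdot)(m)$ by an amount $\prec B\D/\de$. With $F^s:=F-g(a,z_{\oo_s})$, we conclude that $[Q_\de F^s]\prec B(\eps/\de)^{1-2H}$.

\emph{Step 3: conclusion.} Apply Lemma~\ref{L:duh} to $F^s$ and integrate against $\varpi(\dd s)$. This gives the identity in \eqref{step}, where $R$ is made up of the terms $Q_\de F^s$, the integrands in \eqref{duh}, and $g(a_\de,u_{\oo_s})-g(u_{\oo_s})$. By \eqref{hat}, the last two kinds are $\prec B\de^{H\ga}$. Finally, $\de^{H\ga}\le\D^{\vt H\ga}\le\D^\eta=\eps/\de$.
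\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:trans}]
The claim is trivial for $\eps>\de/\ell^3$. Put $\phi_g(s,x):=\E_\de g(u(t-s,x))$ and $g_0:=\hs^2$. Let $\cD_\eps$ be one of the operators
\[\phi\mapsto\phi(s+r,x)-\phi(s,x),\qquad\phi\mapsto\tfrac12\big(\phi(s,x+y)+\phi(s,x-y)\big)-\phi(s,x),\]
where $r\le\eps$ and $|y|\lec\ell\sqrt\eps$. It suffices to bound $\cD_\eps\phi_{g_0}$ at $(0,0)$ and $(r,0)$.

For $s\le\de/2$ and $|x|\le\sqrt\de$, the preceding lemmas apply with $(t-s,x)$ in place of $(t,0)$. Indeed, by \eqref{A1}, $(\de_\vt-s,1,\Omega_*)$ is a window for this base point once a negligible event is removed. The deterministic objects do not depend on the base point. We take $\varpi$ to be the Dirac measure at $0$.

By Lemmas~\ref{L:multi} and \ref{L:env}(c), a difference of $g_0$ produces remainders of size $\rho^{2H\ga}\eps/\rho$ at the scales $\rho\ge\eps$. Lemma~\ref{L:ren} therefore gives a tame $g_1$ with $\sup|g_1|\pe\eps^{2H\ga}$ and $\cD_\eps\phi_{g_0}-\phi_{g_1}\pe(\eps/\de)^\ka$. Repeating this with $\ga'=0$ yields tame functions $g_2,g_3,\dots$ such that, for $j\ge1$,
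\[\sup|g_j|\pe\eps^{(j+1)H\ga},\qquad\cD_\eps\phi_{g_j}-\phi_{g_{j+1}}\pe\eps^{2H\ga}(\eps/\de)^{1-2H}\le(\eps/\de)^\ka .\]
Fix an integer $N\ge1/(H\ga)$. As $\eta$ is arbitrary, we obtain the case $m=N$ of
\begin{equation}\label{march}
\cD_\eps^m\phi_{g_0}(s,x)\prec(\eps/\de)^\ka\qquad\text{for }\D\le\eps\le\frac{\de}{\ell^3},\quad s\le\frac{m\de}{4N},\quad|x|\le\frac{m\sqrt\de}{4N}.
\end{equation}

We descend to $m=1$ as in the proof of Marchaud's inequality. Doubling the step gives $\cD_{\varrho\eps}=\varrho\cD_\eps+\frac\varrho2\cD_\eps^2$, with $\varrho=2$ in time and $\varrho=4$ in space. Hence $\cD_\eps^m-\varrho^{-m}\cD_{\varrho\eps}^m$ is a fixed polynomial in $\cD_\eps$ times $\cD_\eps^{m+1}$. This polynomial moves $s$ by $o(\de)$ and $x$ by $o(\sqrt\de)$. Assume \eqref{march} for $m+1$ and keep doubling until the scale exceeds $\de/\ell^3$. Then
\[\cD_\eps^m\phi_{g_0}\prec\sum_{i\ge0}\varrho^{-im}(\varrho^i\eps/\de)^\ka+(\eps/\de)^m\lec(\eps/\de)^\ka ,\]
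because $\ka<1\le m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:CLT}]
For $i\ge L$, let $\Xi_i\in\R^M$ have the coordinates $\chi_t(\Xi-\langle g_n\rangle)$, formed with $t=i\D$, $f_m$, $x_m$ and uniform $\varpi$. Set $\Xi_i:=0$ for $i<L$. All moments of $\Xi_i$ are bounded. On the event that $\chi(\si(u(s,x_m)))=1$ for all $s\le T$ and all $m$, the process of interest equals $\sqrt{\D}\sum_{i\le t/\D}\Xi_i+O(\sqrt{\D})$ on $[0,T]$. By path continuity, a suitable $\chi$ makes this event as likely as we wish. It thus suffices to show that the sum converges stably to the analogue of $\cZ$ whose covariance density has the additional factor $\chi^2(\si(u(s,x_m)))$.

\emph{Step 1: reduction to smooth $f$.} This step is not needed for Theorem~\ref{T4}. Let $f^R$ be the convolution of $f\one_{1/R\le|z|\le R}$ with a standard even mollifier of radius $1/(2R)$. These functions satisfy the assumptions on $f$ uniformly in $R$, and $f^R\to f$ almost everywhere. With $h_R:=|f-f^R|^2$, it follows that $\mu_{h_R}(a^2)\to0$ uniformly near $\supp\chi$; for small $a$, this uses (V). Lemma~\ref{L:short}, applied to $h_R$ with $\de=\D^{1-c_0}$, gives
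\[\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{\D^{-c_0}\le i\le T/\D}\|\Xi_i(f)-\Xi_i(f^R)\|_2=0 .\]
The indices $i<\D^{-c_0}$ can be dropped since $c_0<\frac12$. Interpolate between this bound and \eqref{key}, keeping an exponent above $\frac12$, and apply Lemma~\ref{L:max}. The two normalized sums are then uniformly close in $L^2$ as first $n\to\infty$ and then $R\to\infty$. The limiting covariances converge by \eqref{geb}. By the usual approximation principle \cite[Proposition~2.2.4]{JP}, we may assume that $f\in C^1$ with a derivative of polynomial growth.

\emph{Step 2: martingale approximation.} Fix $N$. Put $\cG_j:=\F_{jN\D}$ and $S_j:=\sum_{(j-1)N<i\le jN}\Xi_i$. An incomplete last block is asymptotically irrelevant. By \eqref{key}, $\|\E[S_j\mid\cG_{j-k}]\|_2\lec N^{1-\ka}k^{-\ka}$ for $1\le k\le j$. By Lemma~\ref{L:max}, subtracting $\E[S_j\mid\cG_{j-1}]$ from $S_j$ changes the normalized sum by $O(N^{1/2-\ka})$.

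Let $s_{j,m}:=\si(u((j-1)N\D,x_m))$. For $i$ in the $j$th block, let $Z_{i,m}$ be the vector $Z^\de$ of Lemma~\ref{L:apr} at the site $x_m$, with $t=i\D$ and $t-\de=(j-1)N\D$. Define
\[S'_{j,m}:=\chi(s_{j,m})\sum_{(j-1)N<i\le jN}\big(f_m(s_{j,m}Z_{i,m})-\E[f_m(s_{j,m}Z_{i,m})\mid\cG_{j-1}]\big).\]
By \eqref{A1}, \eqref{A2} and $g_n\to0$, we have $\limsup_n\sup_j\|S_j-S_j'\|_2\lec\sum_{k\le N}k^{H-1}\lec N^H$. By Doob's inequality, replacing $S_j-\E[S_j\mid\cG_{j-1}]$ by $S_j'$ costs $O(N^{H-1/2})$ in the limit.

\emph{Step 3: the martingale CLT.} By Jacod's theorem \cite[Theorem~2.2.15]{JP}, the martingale $\sqrt{\D}\sum_{j\le t/(N\D)}S'_j$ converges stably to a conditionally Gaussian process with independent increments under three conditions. Its predictable covariation must converge in probability to a continuous process, which is then the conditional covariance of the limit. The fourth moments of its increments must have a vanishing sum. Finally, for every bounded martingale $\mathcal N$ with block increments $\Delta_j\mathcal N$, we need
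\begin{equation}\label{orth}
\sqrt{\D}\sum_{j\le t/(N\D)}\E[S_j'\Delta_j\mathcal N\mid\cG_{j-1}]\to0\quad\text{in probability.}
\end{equation}

The second condition is clear. For the first, note that the $Z_{i,m}$ are independent of $\cG_{j-1}$ and that their joint law at one site does not depend on $n$ or $j$. Covariances between different sites tend to $0$ by scaling and the Riemann--Lebesgue lemma. So the covariation converges to $\int_0^t\chi^2(\si(u(s,x_m)))c^N_{mm'}(\si^2(u(s,x_m)))\,\dd s$ for some continuous functions $c^N_{mm'}$. By \eqref{A2}, a block sum is within $O(N^H)$ in $L^2$ of its stationary version. Hence $c^N\to c$ locally uniformly as $N\to\infty$.

The sum in \eqref{orth} has $L^1$-norm $\lec\|\mathcal N_T-\mathcal N_0\|_2$. It vanishes if $\mathcal N$ is orthogonal to $W$, because $S_j'$ is a stochastic integral with respect to $W$ by It\^o's representation theorem. By density, it remains to consider integrals of $U\one_{(s_1,s_2]}(s)\phi(y)$, with $U$ bounded and $\F_{s_1}$-measurable and $\phi\in C_c^\infty$. Since $\langle G_r(x-\cdot),\phi\rangle_\La$ is bounded, the covariance of $Z_{i,m}$ with the $W$-integral of $\phi$ over its block is $O(\D^{1-H})$. Gaussian integration by parts then bounds the sum in \eqref{orth} by $O(\D^{1/2-H})$, apart from two boundary blocks that contribute $o(1)$. Letting $N\to\infty$ completes the proof.
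\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Here $H>\frac14$ and $\ga=1/(4H)\in(\frac12,1)$. Let $b_1:=10$, $b_{k+1}:=e^{b_k}$ and
\[\si(z):=2+\sum_{k\ge1}b_k^{-\ga}\cos(b_kz).\]
Then $1\le\si\le3$, and $\si\in C^\ga$ because $\sum_kb_k^{-\ga}(1\wedge b_kh)\lec h^\ga$. For a constant $B$ chosen below, consider the subsequence $n=\lceil(b/B)^{1/H}\rceil$, where $b=b_k$ and $k\to\infty$. Along it, $b\D^H\to B$ and $b^{-2\ga}\sim B^{-2\ga}\sqrt{\D}$. Choose $\chi=1$ on $[1,3]$, and let $\Xi_i$ and $D_i$ be $\Xi$ and the variable $D$ of \eqref{D} at $t=i\D$.

Up to an error $O(e^{-\ga b})$, the function $\si-b^{-\ga}\cos(b\,\cdot)$ has Lipschitz constant $\lec\ell$. Also, $\int|y-y'|^{4H}\,\dd|\Pi|\lec\D^{2H}$. As $\ell\D^H=o(b^{-\ga})$, \eqref{A1} gives, in $L^2$ and uniformly in $i$,
\[D_i=\frac{b^{-2\ga}}2\int_{r\le t}(\cos bu_\q-\cos bu_{\q'})^2\,\dd\Pi+o(\sqrt{\D}),\qquad\q=(r,y,r),\quad\q'=(r,y',r).\]
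In particular, $\|D_i\|_2\lec\sqrt{\D}$. Measuring $r$ in units of $\D$ and $y,y'$ in units of $\sqrt{\D}$ turns $\Pi$ into a fixed finite signed measure $\Pi^1$ of total mass $1$, with $|\Pi^1|(y=y')=0$.

Fix a rescaled triple with $y\ne y'$, let $t\ge\sqrt{\D}$, and freeze $\si(u)$ over the time interval of length $\D$ that precedes $\q$ and $\q'$. Up to $o(1)$ in $L^2$, the vector $b(u_\q,u_{\q'})$ is then conditionally Gaussian with covariance at least $(b\D^H)^2\varsigma\,\mathrm{Id}$, where $\varsigma=\varsigma(y,y')>0$. Since
\[(\cos v-\cos v')^2-1=\tfrac12\cos2v+\tfrac12\cos2v'-\cos(v+v')-\cos(v-v'),\]
it follows that $\limsup\sup_{\sqrt{\D}\le t\le1}|\E(\cos bu_\q-\cos bu_{\q'})^2-1|\le3e^{-B^2\varsigma}$. Choose $B$ with $3\int e^{-B^2\varsigma}\,\dd|\Pi^1|\le\frac12$. By bounded convergence,
\[\liminf\sqrt{\D}\sum_{i=1}^n\E D_i\ge\tfrac14B^{-2\ga}.\]

On the other hand, $1-2H+2H\ga>\frac12$, so \eqref{quad} holds. Together with Lemma~\ref{L:short} and $\|D\|_2\lec\sqrt{\D}$, it implies \eqref{key} for $\Xi+D$, by the argument after \eqref{key2}. Hence $\sqrt{\D}\sum_{i\le n}(\Xi_i+D_i)$ is bounded in $L^2$ by Lemma~\ref{L:max}, and its mean is $O(\sqrt{\D}\sum_{i\le n}i^{-\ka})=o(1)$. Therefore
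\[\D^{-1/2}\big(V^n_2(u,1)-V_2(u,1)\big)=\sqrt{\D}\sum_{i=1}^n\Xi_i\]
is bounded in $L^2$ along the subsequence, and the upper limit of its mean is negative. It cannot converge in law to the centered variable $\cZ(1)$.
\end{proof}

\appendix
\section{Auxiliary results}

Let $Z^\de$ be the integral of the kernel of $X$ against $W$ over $(t-\de,t]$. For the purpose of computing Gaussian laws, we continue $W$ to negative times. Then $Z^\infty$ has the law of $Z^{(0)}$, by self-similarity and stationarity of increments. For $\de\ge L\D$, the covariance of $Z^\de$ is uniformly nondegenerate, because each increment involves fresh noise.

\begin{Lemma}\label{L:apr}
Let $p\ge2$, $\D\le\de\le t$ and $h(s,y):=\E_\de u(t-s,y)$ for $0\le s\le\de/2$, so that $\partial_sh=-\frac12\operatorname{tr}\nabla^2h$. With $\varrho:=|t'-t''|+|y'-y''|^2$ and $t',t''\le T$,
\begin{gather}
\|u(t',y')-u(t'',y'')\|_p\lec\varrho^H,\qquad\|\si(u(t',y'))-\si(u(t'',y''))\|_p\lec\varrho^{H\ga},\label{A1}\\
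\|\E_\de X\|_p+\|Z^\infty-Z^\de\|_p\lec(\D/\de)^{1-H},\qquad\|X-\E_\de X-\si_\de Z^\de\|_p\lec\de^{H\ga},\label{A2}\\
\|\nabla^jh(s,y)\|_p\lec\de^{H-j/2},\qquad j=1,2.\label{A3}
\end{gather}
Under (W1) and (W3), for $\de\le\de_*$ and $|y|\lec\ell\sqrt\de$,
\begin{equation}\label{A4}
\nabla^2h(s,y)\prec A\de^{H-1},\qquad X\prec A,\qquad\E_\de X\prec A(\D/\de)^{1-H}.
\end{equation}
Within the window, \eqref{A3}, \eqref{A4} and the first bound in \eqref{A1} also hold for $AY$ in place of $u$.
\end{Lemma}

\begin{proof}
By the Burkholder--Davis--Gundy and Minkowski inequalities, the $W$-integral of a kernel $K$ times a predictable field $\psi$ has squared $L^p$-norm at most $C\int\big\||K(r,\cdot)|\,\|\psi(r,\cdot)\|_p\big\|_\La^2\,\dd r$. We also have
\[\|G_r\|_\La^2=cr^{2H-1},\qquad|y|^\beta|\nabla^jG_r(y)|\lec r^{(\beta-j)/2}G_{2r}(y),\qquad|\nabla^jG_r*u_0|\lec r^{H-j/2},\]
for $\beta\ge0$, the last bound for $j\ge1$ by H3. Since $2H<1$, \eqref{A3} follows at once. For \eqref{A1} and \eqref{A2}, estimate the kernels separately at lags up to a multiple of $\varrho$ or $\D$, and use the derivative bounds at larger lags.

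In the first bound of \eqref{A4}, the initial condition contributes $Ct^{H-1}\le CA\de^{H-1}$ by (W3). Split the stochastic integral into dyadic ranges of lags $[r,2r\wedge t]$ with $r\ge\de$. On each range, write $\si(u)$ as $\si_{2r\wedge t}$ plus a remainder controlled by \eqref{A1}. By (W1) and \eqref{A1}, $\si_{2r\wedge t}\prec A+r^{H\ga}$. So this range contributes $\prec r^{H-1}(A+r^{H\ga})$. The sum is $\prec A\de^{H-1}$ because $H+H\ga<1$ and $\de^{H\ga}\le A$. The same argument applies to $X$ and $\E_\de X$, with $(\D/r)^{1-H}$ instead of $r^{H-1}$ and with the lags below $2L\D$ treated as one range. The bounds for $AY$ follow directly from the kernel estimates.
\end{proof}

For Riesz noise, $\||g|\|_\La$ can be much larger than $\|g\|_\La$. The next lemma limits this loss for combinations of a bounded number of heat kernels.

\begin{Lemma}\label{L:sparse}
If $g=\sum_{l=1}^kc_lG_{r_l}(\cdot-y_l)$ and $\nu\in(0,1)$, then
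\[\big\||g|\big\|_\La\le C_{k,\nu}\|g\|_\La^{1-\nu}\Big(\sum_l|c_l|\|G_{r_l}\|_\La\Big)^\nu .\]
\end{Lemma}

\begin{proof}
Take a real radial Schwartz function $\psi$ such that $\hat\psi$ is supported in an annulus and $\int_0^\infty\hat\psi(s\xi)^2\,\dd s/s=1$ for $\xi\ne0$. Put $\psi_s:=s^{-d}\psi(\cdot/s)$, $\mathcal Tg(s,y):=s^{d-\al/2}\psi_s*g(y)$ and $\dd\mathfrak n:=s^{-d-1}\,\dd s\,\dd y$. Plancherel's theorem gives $\|\mathcal Tg\|_{L^2(\mathfrak n)}=c\|g\|_\La$. Calder\'on's formula reads
\[g=\int s^{\al/2}\psi_s(\cdot-y)\,\mathcal Tg(s,y)\,\dd\mathfrak n .\]
As $\|s^{\al/2}|\psi_s|\|_\La$ is constant and $\La\ge0$, it implies $\||g|\|_\La\lec\|\mathcal Tg\|_{L^1(\mathfrak n)}$.

For every $N$, we have $|\mathcal TG_1(s,y)|\lec(s^N\wedge s^{-\al/2})(1+|y|/s)^{-N}$. So $\mathcal TG_1\in L^q(\mathfrak n)$ for all $q>0$. By scaling and the quasi-triangle inequality, $\|\mathcal Tg\|_{L^q(\mathfrak n)}\le C_{k,q}\sum_l|c_l|\|G_{r_l}\|_\La$. Now use H\"older's inequality $\|\cdot\|_{L^1}\le\|\cdot\|_{L^2}^{1-\nu}\|\cdot\|_{L^q}^\nu$ with $q=2\nu/(1+\nu)$.
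\end{proof}

\begin{Lemma}\label{L:geo}
Let $\bp$ and $\q$ have scale $\eps\ge\D$, let $\de\ge4\eps$, and let $\lambda$ be a fixed power of $\D$. Put $V:=(Y^\de_\p-Y^\de_\oo)_{\p\in\bp}$ and $\Sigma:=\cov V+\lambda^2\mathrm{Id}$. Define the standard Gaussian vector $\zeta:=\Sigma^{-1/2}(V+\lambda\zeta_0)$, where $\zeta_0$ is an independent standard Gaussian vector. Then $\beta_\q:=\cov(\zeta,Y^\de_\q)\prec\eps^H$. If $\de\le\de_*$, the vector $b:=(u_{\p\vee\de}-u_{\oo\vee\de})_{\p\in\bp}$ and its counterpart $\bar b$ for $\bar\bp$ satisfy
\[|\Sigma^{-1/2}b|+|\Sigma^{-1/2}\bar b|\prec(\eps/\de)^{1/2-H},\qquad|\Sigma^{-1/2}(b+\bar b)|\prec A(\eps/\de)^{1-H},\]
and the same holds for $AY$ in place of $u$.
\end{Lemma}

\begin{proof}
Let $c$ be a column of $\Sigma^{-1/2}$. Put $k_r:=\sum_\p c_\p(K_\p-K_\oo)(r,\cdot)$ and $k:=k_{2\eps}$. Then $\int_0^\de\|k_r\|_\La^2\,\dd r\le1$ and $|c|\le1/\lambda$. For $r>\eps$, the function $k_r$ has integral zero and solves the heat equation, so $\|k_r\|_\La$ decreases. Thus $\|k\|_\La\le\eps^{-1/2}$, and Lemma~\ref{L:sparse} gives $\||k|\|_\La\prec\eps^{-1/2}$.

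We have $\int_{|y|\le R}|k|\lec R^{\al/2}\||k|\|_\La$, by the lower bound on the Riesz kernel or, for white noise, by the Cauchy--Schwarz inequality. If $R$ is a large multiple of $\ell\sqrt\eps$, the region $|y|>R$ contributes less than any power of $\D$ to the integrals below. Hence
\begin{equation}\label{mom}
\int|y|^j|k(y)|\,\dd y\prec\eps^{j/2-H},\qquad j=1,2.
\end{equation}
With $h(y):=\E_\de u(t-2\eps,y)$, the semigroup property gives
\[c\cdot b=\int k(y)(h(y)-h(0))\,\dd y,\qquad c\cdot(b+\bar b)=\int k(y)(h(y)+h(-y)-2h(0))\,\dd y .\]
The bounds on $b$ and $\bar b$ now follow from \eqref{mom}, \eqref{A3} and \eqref{A4}.

Since $\|Y^\de_\q-Y^\de_\oo\|_2\prec\eps^H$, it remains to bound $\int_0^\de\langle k_r,G_r\rangle_\La\,\dd r$. The range $r\le2\eps$ contributes $O(\eps^H)$ by the Cauchy--Schwarz inequality. For $r>2\eps$, we have $\langle k_r,G_r\rangle_\La=\int k\phi_r$, where $\phi_r$ is the convolution of $G_{2r-2\eps}$ with the covariance kernel. This function is even and $|\nabla^2\phi_r|\lec r^{2H-2}$. By \eqref{mom}, this range contributes $\prec\eps^{1-H}\int_{2\eps}^\infty r^{2H-2}\,\dd r\lec\eps^H$.
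\end{proof}

The last lemma is a variant of McLeish's maximal inequality \cite{McL}.

\begin{Lemma}\label{L:max}
Let $(U_j)_{j\ge1}$ be adapted to a filtration $(\cG_j)_{j\ge0}$, and let $\ka\in(\frac12,1)$. If $\|\E[U_j\mid\cG_{j-k}]\|_2\le B(1+k)^{-\ka}$ for $0\le k\le j$, then $\|\max_{J\le N}|\sum_{j\le J}U_j|\|_2\le C_\ka B\sqrt N$.
\end{Lemma}

\begin{proof}
Put $U_j^k:=\E[U_j\mid\cG_{(j-k)\vee0}]$. Then
\[U_j=(U_j-U_j^1)+\sum_{l:\,2^l\le N}\big(U_j^{2^l}-U_j^{2^{l+1}}\big)+\E[U_j\mid\cG_0].\]
The first part gives a martingale. The last part contributes $\lec BN^{1-\ka}$. The $l$th summand has norm $\lec B2^{-l\ka}$ and is a martingale difference along each residue class of $j$ modulo $2^l$. By Doob's inequality, it contributes $\lec B2^{l(1/2-\ka)}\sqrt N$, which is summable in $l$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} M. Bibinger and M. Trabs. Volatility estimation for stochastic PDEs using high-frequency observations. \emph{Stochastic Process. Appl.}, 130:3005--3052, 2020.
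\bibitem{ChenHuang} L. Chen and J. Huang. Comparison principle for stochastic heat equation on $\R^d$. \emph{Ann. Probab.}, 47:989--1035, 2019.
\bibitem{Chong19} C. Chong. High-frequency analysis of parabolic stochastic PDEs with multiplicative noise. arXiv:1908.04145, 2019.
\bibitem{Chong20} C. Chong. High-frequency analysis of parabolic stochastic PDEs. \emph{Ann. Statist.}, 48:1143--1167, 2020.
\bibitem{Chong21} C. Chong. High-frequency analysis for parabolic stochastic PDEs. In \emph{8th European Congress of Mathematics, Book of Abstracts}, 2021.
\bibitem{CH} I. Cialenco and Y. Huang. A note on parameter estimation for discretely sampled SPDEs. \emph{Stoch. Dyn.}, 20:2050016, 2020.
\bibitem{CNT} I. C\^impean, Y. Nachit and C.A. Tudor. Quartic variation of the solution to the semilinear stochastic heat equation: limit behavior and asymptotic independence with respect to the data. arXiv:2511.17163, 2025.
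\bibitem{Dalang} R.C. Dalang. Extending martingale measure stochastic integral with applications to spatially homogeneous S.P.D.E.'s. \emph{Electron. J. Probab.}, 4, 1999.
\bibitem{DR} A. Debussche and M. Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields}, 158:575--596, 2014.
\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli}, 16:343--360, 2010.
\bibitem{Han} Y. Han. Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime. arXiv:2611.07310, 2026.
\bibitem{JP} J. Jacod and P. Protter. \emph{Discretization of Processes}. Springer, Berlin, 2012.
\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, Cambridge, 1997.
\bibitem{LW} T.L. Lai and C.Z. Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.}, 10:154--166, 1982.
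\bibitem{Le} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.}, 25, 2020.
\bibitem{LHY} Y. Li, Y. Hu and L. Yan. Exact temporal variations and parameter estimation for space--time fractional stochastic heat equations driven by multiplicative noise. arXiv:2610.04564, 2026.
\bibitem{McL} D.L. McLeish. A maximal inequality and dependent strong laws. \emph{Ann. Probab.}, 3:829--839, 1975.
\bibitem{Mueller} C. Mueller. On the support of solutions to the heat equation with noise. \emph{Stochastics Stochastics Rep.}, 37:225--245, 1991.
\bibitem{MPS} L. Mytnik, E. Perkins and A. Sturm. On pathwise uniqueness for stochastic heat equations with non-Lipschitz coefficients. \emph{Ann. Probab.}, 34:1910--1959, 2006.
\bibitem{OT} C. Olivera and C.A. Tudor. Temporal quadratic and higher order variation for the nonlinear stochastic heat equation and applications to parameter estimation. arXiv:2504.18450, 2025.
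\bibitem{PT} J. Posp\'i\v sil and R. Tribe. Parameter estimates and exact variations for stochastic heat equations driven by space-time white noise. \emph{Stoch. Anal. Appl.}, 25:593--611, 2007.
\bibitem{SS} M. Sanz-Sol\'e and A. S\"u\ss. Non elliptic SPDEs and ambit fields: existence of densities. arXiv:1502.02386, 2015.
\end{thebibliography}

\end{document}
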